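\documentclass[10pt]{amsart}
\usepackage{amssymb}
\usepackage[colorlinks=true]{hyperref}

\newcommand{\mc}{\mathcal}
\newcommand{\PP}{\mathbb P}
\newcommand{\dR}{\mathrm{dR}}
\DeclareMathOperator{\Jac}{Jac}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Tr}{Tr}

\newtheorem{theorem}{Theorem}[section]
\newtheorem*{theorem_eo}{Theorem \ref{thm:EO}}
\newtheorem*{theorem_pi}{Theorem \ref{thm:pierce}}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}
\numberwithin{equation}{section}

\begin{document}

\begin{abstract}
We determine the $p$-torsion group scheme of the Jacobian of the generic
Artin--Schreier curve, for every prime $p$ and every choice of pole orders.
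Its Ekedahl--Oort type is computed by a recursion of minimum-weight matchings.
We deduce a closed formula for the generic rank of every power of the Cartier
operator. The main step is a transversality theorem for the subspaces of
de Rham cohomology that are stable under differentiation with respect to the
coefficients of the curve.
\end{abstract}

\title{The generic $p$-torsion of Artin--Schreier curves}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\section{Introduction}

Let $k$ be an algebraically closed field of characteristic $p>0$, and let
$d_1,\dots,d_n$ be positive integers prime to $p$. This paper concerns the
\emph{Artin--Schreier curves}
\[
Y_f:\quad y^p-y=f(x),
\]
where $f\in k(x)$ has exactly $n\geq1$ poles, of orders $d_1,\dots,d_n$.

The pole orders determine the genus and the $p$-rank of $Y_f$, which are
\[
g=\frac{p-1}{2}\Big(\sum_{m}(d_m+1)-2\Big)\qquad\text{and}\qquad (p-1)(n-1).
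\]
They do not in general determine the group scheme $\Jac(Y_f)[p]$, whose
isomorphism class is recorded by the \emph{Ekedahl--Oort type} of $Y_f$.
However, the curves with given pole orders form an irreducible family, and
these families are the components of the $p$-rank strata in the moduli space
of Artin--Schreier curves \cite{PZ}. Each family therefore has a generic
Ekedahl--Oort type, and one would like to know what it is; see the
introduction of \cite{AMBB} for a discussion of this problem.

For $p=2$ the answer is due to Elkin and Pries \cite{EP}, who showed that the
type is constant on each family. For odd $p$ most work has concerned one
numerical invariant of the type, the \emph{$a$-number}, which is the dimension
of the kernel of the Cartier operator on $H^0(Y_f,\Omega^1)$.
Farnell and Pries \cite{FP} computed it when every $d_m$ divides $p-1$.
Booher and Cais \cite{BC} gave upper and lower bounds in general, and
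Groen \cite{Groen} gave bounds for the powers of the Cartier operator.
The lower bound of Booher and Cais was shown to be attained for $p=3,5$ in
\cite{AMBB}, in further cases by Shi \cite{Shi}, and recently for all $p$ by
Cais and Ulmer \cite{CU}. Thus the generic $a$-number is known. Here we
determine the whole generic Ekedahl--Oort type. Unlike several of the papers
just cited, we treat only covers of the projective line.

The answer depends on a finite set with two weight functions. Let $\Sigma$ be
the multiset of \emph{slopes}, consisting of the fractions $i/d_m$ for
$1\le m\le n$ and $0<i<d_m$, together with $n-1$ copies each of $0$ and $1$.
Regarding repeated slopes as distinct, put
\begin{equation}\label{eq:weights}
\Lambda=\{1,\dots,p-1\}\times\Sigma,\qquad s(a,u)=a-u,\qquad h(a,u)=a-pu .
\end{equation}
In Section~\ref{sec:matchings} we use matchings of minimum $h$-weight in
$\Lambda$ to generate a collection $\mc P$ of submultisets of $s(\Lambda)$,
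and to assign an integer $\rho(J)$ to each $J\in\mc P$. No computation in a
field is involved. In Section~\ref{sec:EO} we prove the following result.

\begin{theorem_eo}
The final type $\nu$ of the generic Artin--Schreier curve with pole orders
$d_1,\dots,d_n$ satisfies $\nu(|J|)=\rho(J)$ for all $J\in\mc P$, and is linear
between consecutive sizes $|J|$.
\end{theorem_eo}

\noindent The final type, recalled in Section~\ref{ssec:EO}, is the usual
encoding of the Ekedahl--Oort type, so this determines the generic
$\Jac(Y_f)[p]$ up to isomorphism.

The part of the answer that is visible on regular differentials has a simpler
description. Let $a^r(Y_f)$ be the dimension of the kernel of the $r$th power
of the Cartier operator on $H^0(Y_f,\Omega^1)$. To each of the $g$ elements
$\lambda\in\Lambda$ with $h(\lambda)>0$, attach the real interval
$I_\lambda=(h(\lambda),s(\lambda)]$.

\begin{theorem_pi}
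For every $r\ge1$ and every $f$, the number $a^r(Y_f)$ is at least the largest
number of intervals $I_\lambda$ that can be pierced by $r$ points.
Equality holds for the generic curve.
\end{theorem_pi}

\noindent Corollary~\ref{cor:formula} turns this into a closed formula, whose
case $r=1$ is the theorem of Cais and Ulmer for covers of $\PP^1$. The generic
$a$-number is a sum of contributions of the individual poles \cite{AMBB, CU}.
We show in Example~\ref{ex:nonadditive} that this fails for $a^3$, so the case
of several poles does not reduce to that of one.

The proofs take place in the de Rham cohomology of $Y_f$. In
Section~\ref{sec:deRham} we equip it with two filtrations, having weights $s$
and $h$, such that Verschiebung carries the first to the second. To iterate
Verschiebung one must then deduce the position of a subspace in the second
filtration from its position in the first. This is impossible for arbitrary
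subspaces. In Section~\ref{sec:flat} we show that the subspaces which actually
arise are stable under a connection, and that this forces them to be as
transverse to the second filtration as their position in the first allows
(Theorem~\ref{thm:transverse}). The connection is modelled on the Gauss--Manin
connection \cite{KO}. The idea of constraining flat subbundles by means of the
multiplication of differentials is familiar from Hodge theory in
characteristic zero; see for instance \cite{LL}.

\subsection{Conventions}
Sizes and differences of multisets take multiplicities into account.
We choose the coordinate $x$ so that $\infty$ is not a pole of $f$, and change
$y$ by a constant so that $f(\infty)=0$. Writing $B$ for the set of poles,
$d_b$ for the order of the pole $b$, and $z_b=x-b$, we then have
\begin{equation}\label{eq:f}
f=\sum_{b\in B}\sum_{i=1}^{d_b}c_{b,i}\,z_b^{-i},\qquad c_{b,d_b}\neq0 .
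\end{equation}
The \emph{generic curve} is the curve $Y_f$ over the field
$k(b,c_{b,i})$, where all the $b$ and $c_{b,i}$ are independent indeterminates.
Its Ekedahl--Oort type is that of all the curves in a dense open subset of the
parameter space. We assume $g>0$ throughout.

\section{Weights and matchings}\label{sec:matchings}

In this section we define the recursion that appears in Theorem~\ref{thm:EO}.

The set $\Lambda$ has $2g$ elements. Its weights satisfy $h\le s$ and
$0\le s\le p-1$, and $h$ never vanishes because the $d_m$ are prime to $p$.
The involution $(a,u)\mapsto(p-a,1-u)$ replaces $h$ by $-h$ and $s$ by $p-1-s$.

Every $\lambda'=(a',u')$ with $h(\lambda')>0$ has a \emph{source}
$\lambda\in\Lambda$ with $s(\lambda)=h(\lambda')$, defined as follows.
If $u'=0$, take $\lambda=\lambda'$. Otherwise $u'=i'/d$ for one of the pole
orders $d$, with $0<i'<d$. Write
\begin{equation}\label{eq:source}
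pi'=ed+i\quad\text{with }0<i<d,\qquad\text{and set}\quad\lambda=(a'-e,\;i/d),
\end{equation}
the slope $i/d$ being attached to the same pole. We have $0\le e<a'$ because
$h(\lambda')>0$. The source determines $a'd-pi'$, hence $a'$ modulo $p$, and
hence $\lambda'$. In particular, the positive values of $h$ form a submultiset
of $s(\Lambda)$.

\begin{definition}
Let $J$ be a submultiset of $s(\Lambda)$. A \emph{matching} of $J$ assigns to
the elements $t\in J$ distinct elements $\lambda_t\in\Lambda$ with
$s(\lambda_t)\ge t$. It is \emph{optimal} if it minimizes $\sum_t h(\lambda_t)$.
\end{definition}

The sets of matched elements are the bases of a transversal matroid on
$\Lambda$, and the optimal matchings give its bases of minimum weight; see
\cite{Oxley} for these notions. The neighbourhoods of the elements of $J$ are
nested. An exchange argument therefore shows that an optimal matching is
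obtained by running through $J$ in decreasing order, and giving each element an
available partner of least $h$-weight. For real $\sigma$ and $t$, let
\[
\gamma(\sigma,t)=\#\{\lambda\in\Lambda: s(\lambda)\ge\sigma,\ h(\lambda)<t\}.
\]

\begin{lemma}\label{lem:konig}
In any optimal matching of $J$, the number of matched elements $\lambda$ with
$h(\lambda)\ge t$ is
\[
\max_{\sigma\in\mathbb R}\Big(\#\{t'\in J:t'\ge\sigma\}-\gamma(\sigma,t)\Big).
\]
\end{lemma}

\begin{proof}
A basis of minimum weight meets the set $A=\{\lambda:h(\lambda)<t\}$ in a
maximal independent subset of $A$. The number in question is thus $|J|$ minus
the size of a largest partial matching of $J$ into $A$. By the deficiency
version of Hall's theorem, this is the maximum over $J'\subseteq J$ of $|J'|$
minus the number of neighbours of $J'$ in $A$. Since the neighbourhoods are
nested, it suffices to consider the sets $J'=\{t'\in J:t'\ge\sigma\}$.
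\end{proof}

In particular, the multiset of matched $h$-weights does not depend on the
optimal matching, so the following definition makes sense.

\begin{definition}\label{def:P}
Let $J\subseteq s(\Lambda)$, and choose an optimal matching of $J$.
\begin{enumerate}
\item[(i)] $\rho(J)$ is the number of matched elements of negative $h$-weight.
\item[(ii)] $J^+$ is obtained from $s(\Lambda)$ by removing $h(\lambda)$ for
each unmatched $\lambda$ with $h(\lambda)>0$.
\item[(iii)] $J^*$ is obtained from $s(\Lambda)$ by removing $p-1-t$ for each
$t\in J$.
\end{enumerate}
We write $\mc P$ for the smallest collection of multisets that contains
$\emptyset$ and is closed under $J\mapsto J^+$ and $J\mapsto J^*$.
\end{definition}

It will follow from the proof of Theorem~\ref{thm:EO} that $\mc P$ is a chain.
It thus has at most $2g+1$ members, and can be listed in time polynomial in $g$.

\begin{example}\label{ex:37}
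Let $p=3$, $n=1$ and $d_1=7$, so that $g=6$. After multiplication by $7$, the
weights on $\Lambda$ are
\[
\begin{array}{c|rrrrrrrrrrrr}
s&1&2&3&4&5&6&8&9&10&11&12&13\\\hline
h&-11&-8&-5&-2&1&4&-4&-1&2&5&8&11
\end{array}
\]
We find $\emptyset^+=\{3,6,9,10,12,13\}$. An optimal matching of this set uses
the $h$-weights $11,8,2,-1,-4,-5$, so $\rho(\emptyset^+)=3$. It leaves the
positive weights $1,4,5$ unmatched, whence $(\emptyset^{++})^*=\{9,10,13\}$.
Continuing, the nonempty members of $\mc P$ of size at most $6$ are the initial
segments of the sequence $13,10,9,6,12,3$, and the values of $\rho$ on them are
$0,0,1,2,2,3$. By Theorem~\ref{thm:EO}, the generic curve $y^3-y=f(x)$ with $f$
a polynomial of degree $7$ has Ekedahl--Oort type $[0,0,1,2,2,3]$.
\end{example}

\section{De Rham cohomology}\label{sec:deRham}

In this section we recall how the Ekedahl--Oort type is read from de Rham
cohomology, and we then describe the de Rham cohomology of $Y=Y_f$ explicitly.
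Here $K$ is any field of characteristic $p$, and $f$ is any function
\eqref{eq:f} whose poles and coefficients lie in $K$.

\subsection{Ekedahl--Oort types}\label{ssec:EO}
Our references are \cite[Section 5]{Oda} and \cite{Oort}. The space
$H=H^1_{\dR}(Y/K)$ contains $H^0(Y,\Omega^1)$, and it carries the perfect cup
product pairing. Write $W^{(p)}=K\otimes_{\mathrm{Frob},K}W$ for a $K$-vector
space $W$. Frobenius and Verschiebung are mutually adjoint linear maps
\[
F:H^{(p)}\to H,\qquad V:H\to H^{(p)},\qquad\text{with}\quad
\ker F=H^0(Y,\Omega^1)^{(p)} .
\]
Over $\overline K$, they make $H$ the Dieudonn\'e module of $\Jac(Y)[p]$.

Given a cover of $Y$ by two affine open sets $Y_1$ and $Y_2$, a class in $H$ is
represented by a triple $(\eta_1,\eta_2,v)$, where $\eta_i$ is a regular form on
$Y_i$ and $v$ is a function on $Y_1\cap Y_2$ with $\eta_1-\eta_2=dv$. The map $V$
sends this class to $C(\eta_1)$, where $C$ is the Cartier operator. Up to a
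global sign, the cup product of two such classes is
\begin{equation}\label{eq:cup}
\sum_{P\notin Y_1}\Res_P(v\eta_1'-v'\eta_2).
\end{equation}

For a subspace $W\subseteq H$ we abbreviate $V^{-1}(W^{(p)})$ to $V^{-1}W$. The
\emph{canonical filtration} is the smallest collection of subspaces that
contains $0$ and is closed under $W\mapsto V^{-1}W$ and $W\mapsto W^\perp$. It
is a chain, and its formation commutes with extension of $K$. The
\emph{final type} is the function $\nu$ on $\{0,\dots,2g\}$ that satisfies
\begin{equation}\label{eq:final}
\nu(\dim W)=\dim F(W^{(p)})=\dim W-\dim\big(W\cap H^0(Y,\Omega^1)\big)
\end{equation}
for the members $W$ of this chain, and is linear between consecutive members.
The Ekedahl--Oort type is the sequence $[\nu(1),\dots,\nu(g)]$. By Oort's
classification it determines $\Jac(Y)[p]$ over $\overline K$.

\subsection{An explicit model}
Let $R$ be the ring of functions on $\PP^1_K\setminus B$, and let
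$\Omega_\infty$ be the module of regular $1$-forms on it. For real $u$, put
\[
\Omega_u=\{\alpha\in\Omega_\infty:\ \ord_b\alpha\ge-1-ud_b\text{ for all }b\in B\}.
\]
This is zero for $u<0$. The form $df$ has a pole of order exactly $d_b+1$ at
each $b$. Given $\alpha\in\Omega_\infty$, partial fractions provide $q\in R$,
unique up to a constant, such that $\alpha/df-q$ is regular along $B$. This
condition says that $\alpha-q\,df\in\Omega_1$. Hence
\[
E:=\Omega_\infty/R\,df=\Omega_1/K\,df .
\]
Let $E_u$ be the image of $\Omega_u$ in the $R$-module $E$, and let
$E_{<u}=\bigcup_{u'<u}E_{u'}$. For $u<1$ we identify $E_u$ with $\Omega_u$,
and for $u\ge1$ we have $E_u=E$.

Fix $b_1\in B$. The space $E$ has a basis $(\alpha_u)_{u\in\Sigma}$, consisting
of the forms $z_b^{-i-1}dx$ for the slopes $i/d_b\in(0,1)$, the forms
$d\log(z_b/z_{b_1})$ with $b\ne b_1$ for the slope $0$, and the forms
$z_b^{-d_b-1}dx$ with $b\neq b_1$ for the slope $1$. The basis elements of slope
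at most $u$ span $E_u$. By the residue theorem, the formula
\[
(\alpha,\beta)=\sum_{b\in B}\Res_b\frac{\alpha\beta}{df}
\qquad(\alpha,\beta\in\Omega_\infty)
\]
defines a symmetric pairing on $E$, for which $R$ acts by self-adjoint operators.

\begin{lemma}\label{lem:residue}
This pairing is perfect, and $E_u^\perp=E_{<1-u}$.
\end{lemma}

\begin{proof}
If $\alpha\in\Omega_1$, then $(\alpha,z_b^{-i-1}dx)$ is the $i$th Taylor
coefficient of $\alpha/df$ at $b$, for every $i\ge1$. If all of these vanish
then $\alpha\in K\,df$, so the pairing is perfect. If $\alpha\in\Omega_u$ and
$\beta\in\Omega_{u'}$ with $u+u'<1$, then
\begin{equation}\label{eq:regular}
\ord_b(\alpha\beta/df)\ge-1+(1-u-u')d_b>-1,
\end{equation}
so $\alpha\beta/df$ is regular along $B$. Thus $E_{<1-u}\subseteq E_u^\perp$.
The dimensions agree because $\Sigma$ is symmetric under $u\mapsto1-u$.
\end{proof}

We will use some standard facts about $Y$ \cite[Proposition 3.7.8]{Sti}. It is
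\'etale over $\PP^1\setminus B$, and $dy=-df$. Above $b\in B$ lies a single
point $P_b$, at which $z_b$, $y$ and $dx$ have orders $p$, $-d_b$ and
$(p-1)(d_b+1)$ respectively. If $\ord_b\alpha=-1-i$, it follows that
\begin{equation}\label{eq:order}
\ord_{P_b}(\alpha y^{p-1-a})=ad_b-pi-1 .
\end{equation}
For $a=0,\dots,p-1$ these orders are distinct modulo $p$. Therefore
\begin{equation}\label{eq:holomorphic}
H^0(Y,\Omega^1)=\bigoplus_{a=1}^{p-1}\Omega_{a/p}\,y^{p-1-a}.
\end{equation}

\begin{proposition}\label{prop:model}
There is an isomorphism $H\cong\bigoplus_{j=0}^{p-2}E\,y^j$ under which the
inclusion of $H^0(Y,\Omega^1)$ is given by \eqref{eq:holomorphic}, and the cup
product is given up to a global sign by
\begin{equation}\label{eq:pairing}
\langle\alpha y^j,\beta y^l\rangle=
\begin{cases}(\alpha,\beta)/(j+1)&\text{if }j+l=p-2,\\0&\text{otherwise.}\end{cases}
\end{equation}
For $\alpha\in\Omega_1$, the map $V$ sends $\alpha y^j$ to $C(\alpha y^j)$.
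\end{proposition}

\begin{proof}
Let $Y_1$ be the preimage of $\PP^1\setminus B$, and let $Y_2$ be the preimage
of the complement of the zeros of $df$. For $\alpha\in\Omega_1$, the function
$w=\alpha/df$ is regular on $Y_2$. To $\alpha y^j$ we attach the triple
\[
\eta_1=\alpha y^j,\qquad \eta_2=\frac{y^{j+1}\,dw}{j+1},\qquad
v=-\frac{w\,y^{j+1}}{j+1}.
\]
Then $\eta_1-\eta_2=dv$, and $\eta_2$ is regular on $Y_2$ because $j+1\le p-1$.
If $\alpha=df$, the triple is $(dv,0,v)$ with $v$ regular on $Y_1$, which is a
coboundary. So we obtain a map $\bigoplus_jE\,y^j\to H$, and the statement about
$V$ is immediate.

If $j=p-1-a$ and $\ord_b\alpha=-1-i$, then $v$ has order $ad_b-pi$ at $P_b$.
By \eqref{eq:order}, when $\eta_1$ is regular on $Y$ the function $v$ is
regular on $Y_2$, and our triple is cohomologous to $(\eta_1,\eta_1,0)$.

We evaluate \eqref{eq:cup} by taking traces to $K(x)$. For $0\le m\le 2p-2$,
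the trace of $y^m$ is $-1$ if $m\in\{p-1,2p-2\}$ and is $0$ otherwise. Hence
$\Tr(v'\eta_2)$ is a constant multiple of $w'dw$, which has no residues along
$B$. The term
\[
v\eta_1'=-\frac{y^{j+l+1}}{j+1}\cdot\frac{\alpha\beta}{df}
\]
contributes \eqref{eq:pairing}, since $j+l+1\le2p-3$. The pairing
\eqref{eq:pairing} is perfect by Lemma~\ref{lem:residue}, so our map is
injective. Both spaces have dimension $2g$.
\end{proof}

\subsection{Two filtrations}
We identify $H$ with this model from now on, and we call the coefficient of
$y^{p-1-a}$ the \emph{$a$th component} of an element of $H$. The elements
$e_{(a,u)}=\alpha_u y^{p-1-a}$ form a basis of $H$ indexed by $\Lambda$. For
real $t$, define
\[
\mc S_t=\bigoplus_{a=1}^{p-1}E_{a-t}\,y^{p-1-a},\qquad
\mc H_t=\bigoplus_{a=1}^{p-1}E_{(a-t)/p}\,y^{p-1-a}.
\]
These are spanned by the $e_\lambda$ with $s(\lambda)\ge t$ and with
$h(\lambda)\ge t$, respectively. In particular $\mc H_t\subseteq\mc S_t$,
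\[
\mc H_0=H^0(Y,\Omega^1),\qquad\text{and}\qquad
\dim\mc S_\sigma/(\mc S_\sigma\cap\mc H_t)=\gamma(\sigma,t).
\]
We write $\mc S_{>t}$ and $\mc H_{>t}$ for the spans defined by the strict
inequalities. Lemma~\ref{lem:residue} and \eqref{eq:pairing} give
\begin{equation}\label{eq:selfdual}
\mc S_t^\perp=\mc S_{>p-1-t}.
\end{equation}

\begin{proposition}\label{prop:V}
For $t\ge0$ we have $V(\mc S_t)=\mc H_t^{(p)}$. Consequently, every subspace
$W\subseteq H$ satisfies
\begin{equation}\label{eq:preimage}
\dim(V^{-1}W\cap\mc S_t)=\gamma(t,t)+\dim(W\cap\mc H_t)\qquad(t\ge0).
\end{equation}
\end{proposition}

\begin{proof}
We may assume that $K$ is perfect, and view $C$ as a $p^{-1}$-linear operator.
As in \cite{FP, BC}, substituting $y=y^p-f$ gives
\begin{equation}\label{eq:cartier}
C(\alpha y^j)=\sum_{l=0}^j\binom jl\,C\big((-f)^{j-l}\alpha\big)\,y^l .
\end{equation}
Locally, $C$ sends $z^{-i}dz/z$ to $z^{-i/p}dz/z$ if $p\mid i$ and to $0$
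otherwise. So $C(\Omega_u)\subseteq\Omega_{u/p}$, while
$f\Omega_u\subseteq\Omega_{u+1}$. Let $\lambda=(a,u)$. By \eqref{eq:cartier},
the $a''$th component of $C(e_\lambda)$ vanishes for $a''<a$, and for $a''\ge a$
it is a multiple of
\begin{equation}\label{eq:component}
C\big(f^{a''-a}\alpha_u\big)\in\Omega_{(a''-s(\lambda))/p}.
\end{equation}
Thus $C(\mc S_t)\subseteq\mc H_t$.

For the reverse inclusion, let $\lambda'=(a',u')$ have $h(\lambda')=t>0$, and
let $\lambda=(a,u)$ be its source. We claim that $C(e_\lambda)$ is a nonzero
multiple of $e_{\lambda'}$ modulo $\mc H_{>t}$. Descending induction on $t$ then
completes the proof of the first statement.

Suppose $u'=0$, so that $\lambda=\lambda'$ and $t=a$. The $a$th component of
$C(e_\lambda)$ is $C(\alpha_u)=\alpha_u$, as $\alpha_u$ is logarithmic. For
$a''>a$, none of the numbers $(a''-a)d_b/p$ is an integer, so the form
\eqref{eq:component} lies in $E_{<(a''-t)/p}$. This is the claim.

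Now suppose $u'=i'/d_b$, and use the notation of \eqref{eq:source} with
$d=d_b$. The form $\alpha_u=z_b^{-i-1}dx$ is regular at the other points of $B$,
so at those points the bound on the pole order in \eqref{eq:component} is
strict. At $b$ the bound can be attained only if
$(a''-t)d/p=i'+(a''-a')d/p$ is an integer, that is, if $a''=a'$. Since
$a'-a=e$ and $ed+i=pi'$, the coefficient of $z_b^{-i'-1}dx$ in the $a'$th
component of $C(e_\lambda)$ is
\[
\binom{p-1-a}{e}(-c_{b,d})^{e/p}.
\]
This is nonzero because $e\le p-1-a<p$, which proves the claim.

Finally, $V$ maps $V^{-1}W\cap\mc S_t$ onto $(W\cap\mc H_t)^{(p)}$, with a
kernel of dimension $\dim\mc S_t-\dim\mc H_t=\gamma(t,t)$.
\end{proof}

\section{Flat subspaces}\label{sec:flat}

In this section $Y$ is the generic curve and $K=k(b,c_{b,i})$. We construct a
connection on $H$ that preserves the canonical filtration, and we prove the
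transversality theorem for the subspaces it preserves.

\subsection{The connection}
Let $\partial$ be a $k$-derivation of $K$. Extend it to $K(Y)$ by setting
$\partial x=0$, so that $\partial y=-\partial f$, and to forms by
$\partial(\varphi\,dx)=(\partial\varphi)\,dx$. It commutes with $d$ and
preserves $R$ and $\Omega_\infty$.

Given $\alpha\in\Omega_1$, choose $q\in R$ such that $\alpha\,\partial f/df-q$
is regular along $B$, and set $\nabla^E_\partial\alpha=\partial\alpha-dq$. Then
\begin{equation}\label{eq:reduce}
\partial(\alpha y^j)-d(qy^j)
=(\nabla^E_\partial\alpha)\,y^j-j\,(\alpha\,\partial f-q\,df)\,y^{j-1}.
\end{equation}
The form $\alpha\,\partial f-q\,df$ is a representative in $\Omega_1$ of the
product $\partial f\cdot\alpha\in E$.

\begin{lemma}\label{lem:nablaE}
The operator $\nabla^E_\partial$ preserves $\Omega_u$ for $0\le u\le1$. It
induces an operator on $E$, which satisfies
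$\partial(\alpha,\beta)=(\nabla^E_\partial\alpha,\beta)+(\alpha,\nabla^E_\partial\beta)$.
\end{lemma}

\begin{proof}
Consider the derivation $\partial^\circ=\partial-(\partial f/f')\frac{d}{dx}$
of $K(x)$, where $f'=df/dx$. It extends $\partial|_K$ and kills $f$. At $b\in B$
the function $\partial f$ has a pole of order at most $d_b+1$, so
$\partial^\circ$ preserves the local ring at $b$. Write
$f=z_b^{-d_b}\varepsilon$ with $\varepsilon$ a local unit. The equation
$\partial^\circ f=0$ gives
$d_b\,\partial^\circ z_b/z_b=\partial^\circ\varepsilon/\varepsilon$. Since
$p\nmid d_b$, the function $\partial^\circ z_b/z_b$ is regular at $b$.

Let $\partial^\circ$ act on forms so as to commute with $d$. By the above, it
does not increase the order of a pole at $b$. Explicitly,
$\partial^\circ\alpha=\partial\alpha-d(\alpha\,\partial f/df)$, so
$\nabla^E_\partial\alpha-\partial^\circ\alpha$ is regular along $B$. This proves
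the first statement. For $\alpha=df$ we may take $q=\partial f$, which gives
$\nabla^E_\partial(df)=0$. Thus $\nabla^E_\partial$ descends to $E$.

The operator $\partial$ commutes with $\Res_b$, as one sees on Laurent
expansions in $z_b$. So does $\partial^\circ$, since on any form it differs from
$\partial$ by an exact form. As $\partial^\circ(df)=0$, we get
\[
\partial(\alpha,\beta)=\sum_{b\in B}\Res_b
\frac{(\partial^\circ\alpha)\beta+\alpha(\partial^\circ\beta)}{df}.
\]
For $\alpha,\beta\in\Omega_1$, the functions $\alpha/df$ and $\beta/df$ are
regular along $B$. We may therefore replace $\partial^\circ$ by
$\nabla^E_\partial$ without changing the residues.
\end{proof}

Define operators on $H$ by
\[
N(\alpha y^j)=j\alpha y^{j-1},\qquad
\nabla_\partial(\alpha y^j)=(\nabla^E_\partial\alpha)\,y^j-j\,(\partial f\cdot\alpha)\,y^{j-1}.
\]
The operator $N$ is linear and nilpotent, and $\nabla_\partial$ satisfies the
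Leibniz rule.

\begin{definition}
A subspace $W\subseteq H$ is \emph{flat} if it is stable under $N$ and under
$\nabla_\partial$ for every $k$-derivation $\partial$ of $K$.
\end{definition}

\begin{proposition}\label{prop:flat}
Each $\mc S_t$ is flat. If $W$ is flat, then so are $W^\perp$ and $V^{-1}W$.
In particular, every member of the canonical filtration is flat.
\end{proposition}

\begin{proof}
The operator $\nabla^E_\partial$ preserves each $E_{a-t}$. The other terms in
$N$ and $\nabla_\partial$ map the $a$th component to the $(a+1)$st, and if
$E_{a-t}\ne0$ then $E_{a+1-t}=E$. So $\mc S_t$ is flat.

For $\varphi\in R$, the operator $\varphi N$ is skew-adjoint for
\eqref{eq:pairing}. Indeed, the only case to check is that of $\alpha y^j$ and
$\beta y^l$ with $j+l=p-1$, where
\[
\langle\varphi N(\alpha y^j),\beta y^l\rangle+\langle\alpha y^j,\varphi N(\beta y^l)\rangle
=\Big(1+\frac{l}{j+1}\Big)(\varphi\alpha,\beta)=0 .
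\]
Together with Lemma~\ref{lem:nablaE}, this gives
$\partial\langle\xi,\xi'\rangle=\langle\nabla_\partial\xi,\xi'\rangle+\langle\xi,\nabla_\partial\xi'\rangle$.
Hence $W^\perp$ is flat whenever $W$ is.

Formula \eqref{eq:cartier} and the identity $l\binom jl=j\binom{j-1}{l-1}$ show
that $V$ commutes with $N$. So $V^{-1}W$ is stable under $N$. To treat
$\nabla_\partial$, identify the function field $K(Y)^{(p)}$ of $Y^{(p)}$ with
the subfield $K\cdot K(Y)^p$ of $K(Y)$, by $c\otimes\varphi\mapsto c\varphi^p$.
The derivation $\partial$ acts on this subfield as $\partial\otimes1$. Every
rational form is uniquely $\sum_{m=0}^{p-1}\varphi_mx^m\,dx$ with the
$\varphi_m$ in this subfield, and the $K$-linear Cartier operator sends it to
$\varphi_{p-1}\cdot(1\otimes dx)$. It follows that
$C\partial=(\partial\otimes1)C$. Since $C$ kills exact forms,
\eqref{eq:reduce} now yields
\[
V\nabla_\partial=(\partial\otimes1)V .
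\]
The subspace $W^{(p)}$ is stable under $\partial\otimes1$, so $V^{-1}W$ is
stable under $\nabla_\partial$.
\end{proof}

\subsection{Transversality}
For every subspace $W$ and all $\sigma$ and $t$, the map
$W\cap\mc S_\sigma\to\mc S_\sigma/(\mc S_\sigma\cap\mc H_t)$ shows that
\begin{equation}\label{eq:obvious}
\dim(W\cap\mc H_t)\ge\dim(W\cap\mc S_\sigma)-\gamma(\sigma,t).
\end{equation}
For a flat subspace, one of these inequalities is always an equality.

\begin{theorem}\label{thm:transverse}
Let $W\subseteq H$ be flat and let $t\ge0$. Then
\[
\dim(W\cap\mc H_t)=\max_{\sigma\in\mathbb R}\big(\dim(W\cap\mc S_\sigma)-\gamma(\sigma,t)\big).
\]
If $W\cap\mc H_t\neq0$, the maximum is attained at $\sigma=a-(a-t)/p$ for some
$a\in\{1,\dots,p-1\}$ with $a\ge t$.
\end{theorem}

The geometric input is the following lemma. Its proof uses derivations that
move the poles, as well as those that change the coefficients.

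\begin{lemma}\label{lem:span}
Let $0\le u<1$ and let $\alpha\in E_u$ be nonzero. As $\partial$ ranges over
the $k$-derivations of $K$, the elements $\partial f\cdot\alpha$ span $E/E_u$.
\end{lemma}

\begin{proof}
By Lemma~\ref{lem:residue}, we must show that a form $\beta\in E_{<1-u}$
orthogonal to all the $\partial f\cdot\alpha$ is zero. We have
$\partial f/\partial c_{b,i}=z_b^{-i}$, and $\partial f/\partial b$ is a
polynomial in $z_b^{-1}$ of degree exactly $d_b+1$ without constant term. So the
span of the functions $\partial f$ contains $z_b^{-i}$ for
$1\le i\le d_b+1$.

The form $\alpha\beta/df$ is regular along $B$ by \eqref{eq:regular}. The
equations $(z_b^{-i}\alpha,\beta)=0$ therefore say that it vanishes to order at
least $d_b+1$ at each $b$. This means that the quadratic differential
$\alpha\beta$ is regular along $B$, and hence on all of $\PP^1$. Thus
$\alpha\beta=0$, and so $\beta=0$.
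\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:transverse}]
If $W\cap\mc H_t=0$, equality holds in \eqref{eq:obvious} for large $\sigma$.
Otherwise, let $a$ be least such that some $\xi\in W\cap\mc H_t$ has a nonzero
$a$th component $\alpha$. Then $\alpha\in E_u$, where $u=(a-t)/p$ lies in
$[0,1)$. Put $\sigma=a-u$, so that
\[
\mc S_\sigma=E_u\,y^{p-1-a}\oplus\bigoplus_{a'>a}E\,y^{p-1-a'} .
\]
By the choice of $a$ we have $W\cap\mc H_t\subseteq\mc S_\sigma$. Hence
$W\cap\mc H_t$ is the kernel of the map from $W\cap\mc S_\sigma$ to
\[
Q=\mc S_\sigma/(\mc S_\sigma\cap\mc H_t)
=\bigoplus_{a'>a}\big(E/E_{u+(a'-a)/p}\big)\,y^{p-1-a'},
\]
and it suffices to prove that this map is surjective. If $a=p-1$ then $Q=0$, so
assume $a<p-1$.

The nilpotent operator $N$ preserves $\mc H_t$, so it acts on $Q$, and it maps
each summand of $Q$ onto the next. Thus $Q/NQ=E/E_{u+1/p}$ is the summand with
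$a'=a+1$. The image of $W\cap\mc S_\sigma$ in $Q$ is stable under $N$. By
Nakayama's lemma, it is enough to show that it surjects onto $Q/NQ$.

Both $W$ and $\mc S_\sigma$ are flat, so
$\nabla_\partial\xi\in W\cap\mc S_\sigma$ for every $\partial$. If
$\alpha'\in E_{u+1/p}$ is the $(a+1)$st component of $\xi$, then the $(a+1)$st
component of $\nabla_\partial\xi$ is
\[
\nabla^E_\partial\alpha'-(p-1-a)\,\partial f\cdot\alpha .
\]
The first term lies in $E_{u+1/p}$ by Lemma~\ref{lem:nablaE}, and $p-1-a$ is
nonzero in $K$. By Lemma~\ref{lem:span}, these elements span $E/E_{u+1/p}$.
\end{proof}

\section{The generic Ekedahl--Oort type}\label{sec:EO}

We can now identify the canonical filtration of the generic curve with the
collection $\mc P$ of Definition~\ref{def:P}.

\begin{theorem}\label{thm:EO}
The final type $\nu$ of the generic Artin--Schreier curve with pole orders
$d_1,\dots,d_n$ satisfies $\nu(|J|)=\rho(J)$ for all $J\in\mc P$, and is linear
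between consecutive sizes $|J|$.
\end{theorem}

\begin{proof}
Define the \emph{profile} of a subspace $W\subseteq H$ to be the submultiset
$J\subseteq s(\Lambda)$ having $\dim(W\cap\mc S_\sigma)$ elements
$\ge\sigma$, for every $\sigma$. Then $|J|=\dim W$.

Let $W$ be flat with profile $J$, and fix an optimal matching of $J$.
Theorem~\ref{thm:transverse} and Lemma~\ref{lem:konig} show that, for $t\ge0$,
\begin{equation}\label{eq:matched}
\dim(W\cap\mc H_t)=\#\{\lambda\text{ matched}:h(\lambda)\ge t\}.
\end{equation}
Taking $t=0$ gives
\begin{equation}\label{eq:rho}
\dim W-\dim\big(W\cap H^0(Y,\Omega^1)\big)=\rho(J).
\end{equation}
Substituting \eqref{eq:matched} in \eqref{eq:preimage} gives
\[
\dim(V^{-1}W\cap\mc S_t)=\#\{\lambda:s(\lambda)\ge t\}-\#\{\lambda\text{ unmatched}:h(\lambda)\ge t\}
\]
for $t\ge0$. All the values of $s$ are nonnegative, so $V^{-1}W$ has profile
$J^+$. Next, by \eqref{eq:selfdual},
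\begin{align*}
\dim(W^\perp\cap\mc S_t)&=\dim\mc S_t-\dim W+\dim(W\cap\mc S_{>p-1-t})\\
&=\#\{\lambda:s(\lambda)\ge t\}-\#\{t'\in J:p-1-t'\ge t\},
\end{align*}
so $W^\perp$ has profile $J^*$.

The zero subspace has profile $\emptyset$, and all the members of the canonical
filtration are flat by Proposition~\ref{prop:flat}. Their profiles are therefore
exactly the members of $\mc P$. The theorem follows by comparing
\eqref{eq:rho} with \eqref{eq:final}.
\end{proof}

\begin{example}
Let $p=2$, $n=1$ and $d_1=2g+1$. Then $h=2s-1$, so an optimal matching sends
each element of $J$ to the element of $\Lambda$ with that $s$-weight. After
multiplication by $d_1$ we have $s(\Lambda)=\{1,\dots,2g\}$, the positive values
of $h$ are the odd numbers below $2g$, and $\emptyset^+=\{2,4,\dots,2g\}$. The
elements of negative $h$-weight are those with $s\le g$. Hence
$\nu(g)=\lfloor g/2\rfloor$, in agreement with the type
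$[0,1,1,2,2,\dots,\lfloor g/2\rfloor]$ found by Elkin and Pries \cite{EP}.
\end{example}

\section{Powers of the Cartier operator}\label{sec:cartier}

In this section we solve the recursion in closed form along the subspaces
$W_0=0$ and $W_r=V^{-1}W_{r-1}$. These compute the higher $a$-numbers, since
$a^r(Y)=\dim(W_r\cap\mc H_0)$. Recall that
$I_\lambda=(h(\lambda),s(\lambda)]$ for $h(\lambda)>0$. This interval is empty
when $\lambda$ has slope $0$. A set of points \emph{pierces} an interval if it
meets it.

\begin{theorem}\label{thm:pierce}
For every $r\ge1$ and every $f$, the number $a^r(Y_f)$ is at least the largest
number of intervals $I_\lambda$ that can be pierced by $r$ points.
Equality holds for the generic curve.
\end{theorem}

\begin{proof}
For $t\ge0$, put $\psi_r(t)=\dim(W_r\cap\mc H_t)$. If $\sigma\ge t$, then
$\gamma(\sigma,\sigma)-\gamma(\sigma,t)$ counts the $\lambda$ with
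$t\le h(\lambda)<\sigma\le s(\lambda)$. So \eqref{eq:obvious} and
\eqref{eq:preimage}, which hold for every $f$, give
\begin{equation}\label{eq:recursion}
\psi_r(t)\ge\max_{\sigma\ge t}\Big(\psi_{r-1}(\sigma)+
\#\{\lambda:h(\lambda)\ge t,\ \sigma\in I_\lambda\}\Big).
\end{equation}
For the generic curve this is an equality by Theorem~\ref{thm:transverse},
because the value of $\sigma$ provided there is at least $t$.

Let $\pi_r(t)$ be the largest number of intervals with $h(\lambda)\ge t$ that
can be pierced by $r$ points. The points may be taken to be at least $t$. If
$\sigma$ is the least of them, then a pierced interval either contains $\sigma$
or has $h(\lambda)\ge\sigma$, and not both. So $\pi_r$ satisfies
\eqref{eq:recursion} with equality. Since $\psi_0=\pi_0=0$, induction on $r$
gives $\psi_r\ge\pi_r$, with equality for the generic curve. Now take $t=0$.
\end{proof}

Theorem~\ref{thm:transverse} also tells us where to put the points. Given
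integers $1\le a_1\le\dots\le a_r\le p-1$, define
\[
t_0=0,\qquad t_l=a_l-\frac{a_l-t_{l-1}}{p}\quad(1\le l\le r).
\]
Then $a_l-1<t_l\le a_l$ and $t_{l-1}\le t_l$. For an integer $a$, let $l(a)$ be
the number of indices $l$ with $a_l\le a$.

\begin{corollary}\label{cor:formula}
On the regular differentials of the generic curve, the $r$th power of the
Cartier operator has rank
\[
(p-1)(n-1)+\min_{1\le a_1\le\dots\le a_r\le p-1}\ \sum_{m=1}^n\sum_{a=1}^{p-1}
\left\lfloor\frac{(a-t_{l(a)})\,d_m}{p}\right\rfloor .
\]
\end{corollary}

\begin{proof}
Start from $t=0$ and apply \eqref{eq:recursion} repeatedly, each time with the
value of $\sigma$ given by Theorem~\ref{thm:transverse}, stopping when the
remaining term $\psi$ vanishes. We obtain at most $r$ points
$t_l=a_l-(a_l-t_{l-1})/p$ that together pierce $a^r(Y)$ intervals. The integers
$a_l$ are nondecreasing, because $a_{l+1}\ge t_l>a_l-1$. Extending the sequence
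to length $r$ cannot decrease the number of pierced intervals. By
Theorem~\ref{thm:pierce}, the rank $g-a^r(Y)$ is thus the least number of
intervals missed by $t_1,\dots,t_r$, over all sequences $(a_l)$.

The $(p-1)(n-1)$ empty intervals are always missed. Let $\lambda=(a,u)$ with
$0<u<1$ and $h(\lambda)>0$. We claim that $I_\lambda$ is missed exactly when
$h(\lambda)\ge t_{l(a)}$. If this holds, the points $t_l$ with $l\le l(a)$ lie
to the left of $I_\lambda$, while the others satisfy
$t_l>a_l-1\ge a>s(\lambda)$. If it fails, choose $l\le l(a)$ with
$t_{l-1}\le h(\lambda)<t_l$. Then $u\le(a-t_{l-1})/p$ and $a\ge a_l$, so
\[
s(\lambda)\ge a-\frac{a-t_{l-1}}p\ge t_l ,
\]
and $t_l\in I_\lambda$. This proves the claim. The inequality
$h(\lambda)\ge t_{l(a)}$ says that $u\le(a-t_{l(a)})/p$, and the floor in the
statement counts the positive slopes $i/d_m$ that satisfy it.
\end{proof}

\begin{remark}
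For $r=1$ and $a_1=j$ we have $t_1=(1-1/p)j$, and Corollary~\ref{cor:formula}
gives the generic $a$-number as
\[
\max_{1\le j\le p-1}\ \sum_{m=1}^n\sum_{a=j}^{p-1}\left(
\left\lfloor\frac{ad_m}{p}\right\rfloor-
\left\lfloor\frac{ad_m}{p}-\Big(1-\frac1p\Big)\frac{jd_m}{p}\right\rfloor\right).
\]
This is the lower bound of \cite[Theorem 1.1]{BC}, whose sharpness is the main
result of \cite{CU}.
\end{remark}

For $r=1$ one value of $j$ is optimal for all pole orders at once
\cite[Section 2.2]{AMBB}. Our last example shows that for larger $r$ the optimal
sequence can depend on the pole order.

\begin{example}\label{ex:nonadditive}
Let $p=r=3$. For the sequences $(1,1,1)$, $(1,1,2)$, $(1,2,2)$ and $(2,2,2)$, a
pole of order $d$ contributes $\lfloor vd/81\rfloor+\lfloor wd/81\rfloor$ to the
sum in Corollary~\ref{cor:formula}, where $(v,w)$ is $(1,28)$, $(3,10)$, $(9,4)$
and $(27,2)$ respectively. These contributions are $5,2,1,5$ for $d=17$, and
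$7,2,3,7$ for $d=22$. So the cube of the Cartier operator has generic rank $1$
for a single pole of order $17$, and generic rank $2$ for a single pole of order
$22$. For two poles of orders $17$ and $22$ its generic rank is $2+4$, where $2$
is the $p$-rank. Since $4>1+2$, the generic $p$-torsion for two poles is not the
direct sum of an ordinary part and the generic $p$-torsion for each pole.
\end{example}

\end{document}
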